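\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A conformal proof of Devyver's eigenvalue theorem]{A conformal proof of Devyver's eigenvalue theorem for free boundary minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the second variation $Q$ of the volume of a free boundary minimal submanifold $\Sigma^k$ of the unit ball $\B^n$, that is, a minimal submanifold meeting the unit sphere orthogonally along its boundary. A.~Fraser and R.~Schoen \cite[Theorem 3.1]{FS} found that the normal part $v^\perp$ of a constant vector satisfies $Q(v^\perp)=-k\int_\Sigma|v^\perp|^2$. B.~Devyver \cite[Theorem 6.1]{D2} then showed that this identity comes from an eigenvalue equation: one has $Q(v^\perp,W)=-k\int_\Sigma(v^\perp,W)$ for every Jacobi field $W$, whatever its boundary values. In other words, $v^\perp$ is an eigenfunction of the non-local operator $\mathscr A$ that represents $Q$ on Jacobi fields. He deduced a spectral characterization of the surfaces of index $4$ in $\B^3$ \cite[Theorem 6.5]{D2}, with a view to a free boundary version of F.~Urbano's theorem \cite{U}.

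\medskip

The proof in \cite{D2} is a computation with the vector field $Y=(v,x)x+\frac12(1-|x|^2)v$. One applies the Jacobi operator to $Y^\perp$ in adapted frames, finds the conormal derivatives of $Y^\perp$ and $v^\perp$ from the structure of the second fundamental form at the boundary, and combines the results by Green's formula. Curvature terms appear both in the interior and on the boundary, and cancel. For hypersurfaces, equivalent pointwise identities had been obtained by G.~Wang and C.~Xia \cite[Section 3]{WX}, also by direct computation. They work with $Y-v$, which is a classical conformal vector field of the ball. These are the only earlier arguments that we know of.

\medskip

Our aim is to prove the theorem without these computations. Along the conformal field $X=v-Y$, the volume of \emph{any} $k$-dimensional submanifold, minimal or not, changes at the rate $-k\int(v,x)$. Differentiating this fact in a normal direction $W$ gives $Q(X^\perp,W)=-k\int_\Sigma(v,W)$, and the theorem follows because $X^\perp=v^\perp$ on the boundary. Nothing has to be computed about $X$ beyond its first derivative in $\R^n$. The vector field is taken from \cite{D2,WX}, and differentiating an identity at a critical point is an old device; our contribution is to notice that the two together suffice. We also give a short proof of the index characterization, valid in every dimension and codimension. It rests on a version of H.~Tran's index formula \cite[Theorem 1.2]{T}, which we prove in full. No result of \cite{D2}, \cite{WX} or \cite{T} is assumed. We make no claim about the classification of surfaces of index $4$.

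\section{Preliminaries}

Let $\Sigma$ be a compact, connected $k$-manifold with boundary, $2\leq k\leq n-1$. Let $x:\Sigma\to\B^n$ be a smooth minimal immersion such that, along $\partial\Sigma$, $|x|=1$ and the outward unit conormal is $\nu=x$. We write $\mathscr N$ for the normal bundle, $D^\perp$ for its connection, $\sigma$ for the second fundamental form, and $\sigma^W=(\sigma(\cdot,\cdot),W)$. The index form
$$Q(V,W)=\int_\Sigma\Big((D^\perp V,D^\perp W)-(\sigma^V,\sigma^W)\Big)-\int_{\partial\Sigma}(V,W)$$
is continuous on the Sobolev space $W^{1,2}(\mathscr N)$, and we set $Q(W)=Q(W,W)$. The index $\ind(\Sigma)$ is the largest dimension of a space of sections on which $Q$ is negative definite. By density, one may use either smooth or $W^{1,2}$ sections.

We shall use the two variation formulas in their standard form. First, when an arbitrary immersed submanifold $M$ moves with velocity $Z$, its volume element satisfies
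\begin{equation}\label{first}
\frac{d}{dt}\,dvol=(\dive_MZ)\,dvol,\qquad \dive_MZ=\sum_i(D_{e_i}Z,e_i),
\end{equation}
where $(e_i)$ is an orthonormal basis of the tangent space. This vanishes if $M$ is minimal and $Z$ is normal.

Next, call a smooth family of immersions $\Sigma\to\R^n$ \emph{admissible} if it starts at $x$ and keeps $\partial\Sigma$ on the unit sphere. If $F_{s,t}$ is admissible and its initial velocities $V=\partial_sF$ and $W=\partial_tF$ are normal, then
\begin{equation}\label{second}
\partial_s\partial_t\big|_{s=t=0}\Vol(F_{s,t})=Q(V,W).
\end{equation}
This is the property by which $Q$ is usually introduced, and we recall why it holds. By polarization, it is enough to consider one-parameter families $F_t=x+tW+\frac{t^2}{2}Z+O(t^3)$. The induced metric is $I-2t\sigma^W+t^2C+O(t^3)$, with $\tr\sigma^W=0$ and $\tr C=|D^\perp W|^2+|\sigma^W|^2+\dive_\Sigma Z$. So the volume density has second derivative $\tr C-2|\sigma^W|^2$. Finally, $\int_\Sigma\dive_\Sigma Z=\int_{\partial\Sigma}(Z,x)=-\int_{\partial\Sigma}|W|^2$, because $|F_t|=1$ on $\partial\Sigma$.

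Let $W^{1,2}_0(\mathscr N)$ be the space of sections with zero boundary values, and let $J$ be the Jacobi operator, so that $Q(W,U)=\int_\Sigma(JW,U)$ for $W$ smooth and $U\in W_0^{1,2}(\mathscr N)$. The weak solutions of $JW=0$ form the space of \emph{Jacobi fields}
\begin{equation}\label{E}
\mathscr E=\{W\in W^{1,2}(\mathscr N)\,;\ Q(W,U)=0\ \text{ for all }U\in W_0^{1,2}(\mathscr N)\}.
\end{equation}
Since $J$ is, up to sign, the linearized mean curvature, and since translations and dilations preserve minimality, $\mathscr E$ contains $x^\perp$ and all the $v^\perp$, $v\in\R^n$.

\section{A model case: the round sphere}

Nothing in this section is needed later; it shows the idea when there is no boundary. Let $M^k$ be a closed minimal submanifold of the unit sphere, with index form $S$. The field $X=v-(v,x)x$ is tangent to the sphere, and $(D_eX,e)=-(v,x)|e|^2$ for every $e$ tangent to the sphere. Let $\phi_s$ be its flow, and let $M_t$ be a variation of $M$ in the sphere with normal velocity $W$. By \eqref{first},
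$$\partial_s\big|_{s=0}\Vol(\phi_s(M_t))=-k\int_{M_t}(v,x).$$
The derivative of this equality at $t=0$ reads
$$S(X^\perp,W)=-k\int_M(v,W)=-k\int_M(X^\perp,W).$$
These are J.~Simons' eigenfunctions \cite{Si}; for surfaces in $S^3$, they give the eigenvalue $-2$ used in \cite{U}. We will see that the eigenvalue $-k$ in the ball has the same origin.

\section{The two spectra}

We recall the definition of the operator $\mathscr A$ from \cite[Section 5]{D2}. The divergence theorem gives
$$\int_{\partial\Sigma}|W|^2=\int_\Sigma\dive_\Sigma(|W|^2x)\leq\int_\Sigma\Big(\tfrac12|D^\perp W|^2+(k+2)|W|^2\Big).$$
As $\sigma$ is bounded, there is a constant $\omega$ such that
\begin{equation}\label{garding}
Q(W)+\omega\|W\|_{L^2}^2\geq\tfrac12\|W\|_{W^{1,2}}^2,\qquad W\in W^{1,2}(\mathscr N).
\end{equation}
Hence the restriction of $Q$ to a closed subspace of $W^{1,2}(\mathscr N)$ is a closed form, bounded from below. It is therefore the form of a self-adjoint operator on the $L^2$-closure of that subspace \cite[Theorem VIII.15]{RS}, and this operator has discrete spectrum by Rellich's theorem.

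The subspace $W_0^{1,2}(\mathscr N)$ gives the Dirichlet eigenvalues $\lambda_0\leq\lambda_1\leq\cdots$ of $J$. The subspace $\mathscr E$ gives the operator $\mathscr A$, with eigenvalues $\mu_0\leq\mu_1\leq\cdots$. Thus $\mathscr AV=\mu V$ means that $V\in\mathscr E$ and $Q(V,W)=\mu\int_\Sigma(V,W)$ for all $W\in\mathscr E$.

\section{The eigenvalue $-k$, and consequences for the index}

The following is the main theorem of \cite{D2}. Its proof does not use connectedness.

\begin{Thm}\label{main}
Let $\Sigma^k$ be an immersed free boundary minimal submanifold of $\B^n$, and let $v\in\R^n$. Then $\mathscr Av^\perp=-kv^\perp$; that is,
$$Q(v^\perp,W)=-k\int_\Sigma(v^\perp,W)\qquad\text{for all }W\in\mathscr E.$$
\end{Thm}

We obtain it from a formula that holds for all normal fields.

\begin{Pro}\label{conf}
Let $X=\frac12(1+|x|^2)v-(v,x)x$. For every $W\in W^{1,2}(\mathscr N)$,
\begin{equation}\label{key}
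Q(X^\perp,W)=-k\int_\Sigma(v^\perp,W).
\end{equation}
\end{Pro}

\begin{proof}[Proof of Theorem \ref{main}]
On $\partial\Sigma$ we have $|x|=1$ and $x^\perp=0$, so $X^\perp=v^\perp$ there. By \eqref{E}, $Q(v^\perp,W)=Q(X^\perp,W)$ for every $W\in\mathscr E$, and \eqref{key} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conf}]
We have $(X,x)=0$ when $|x|=1$, so the local flow $\phi_s$ of $X$ in $\R^n$ preserves the unit sphere. Moreover $D_eX=(x,e)v-(v,e)x-(v,x)e$, whence
\begin{equation}\label{DX}
(D_eX,e)=-(v,x)|e|^2,\qquad e\in\R^n.
\end{equation}
By density we may assume that $W$ is smooth. Take an admissible family $F_t$ with initial velocity $W$, for instance $F_t=(x+tW)/\sqrt{1+t^2|W|^2}$. By \eqref{first} and \eqref{DX}, for all small $t$,
\begin{equation}\label{rate}
\partial_s\big|_{s=0}\Vol(\phi_s\circ F_t)=-k\int_\Sigma(v,F_t)\,dvol_{F_t}.
\end{equation}

Differentiate \eqref{rate} at $t=0$. Since $\Sigma$ is minimal and $W$ is normal, the volume element is stationary, and the right-hand side gives $-k\int_\Sigma(v,W)$.

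For the left-hand side, note that $(X^\top,\nu)=(X,x)=0$ on $\partial\Sigma$, so the tangential part $X^\top$ generates diffeomorphisms $\psi_s$ of $\Sigma$. The reparametrized family $\phi_s\circ F_t\circ\psi_{-s}$ has the same volume as $\phi_s\circ F_t$. It is admissible, with initial velocities $X-X^\top=X^\perp$ and $W$. By \eqref{second}, the left-hand side gives $Q(X^\perp,W)$.
\end{proof}

\begin{Rem}
Nothing is lost with respect to \cite[Proposition 6.2]{D2}. The normal part of $Y=v-X$ vanishes on $\partial\Sigma$, so $Q(Y^\perp,W)=\int_\Sigma(JW,Y)$ for smooth $W$. Adding this to \eqref{key} gives the formula stated there:
$$Q(v^\perp,W)=-k\int_\Sigma(v^\perp,W)+\int_\Sigma(JW,Y).$$
Likewise, \eqref{key} is the weak form of the equations $JX^\perp=-kv^\perp$ in $\Sigma$ and $D_\nu^\perp X^\perp=X^\perp$ on $\partial\Sigma$. So the pointwise identities computed in \cite{D2,WX} are now consequences.
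\end{Rem}

We turn to the index. For $k=2$ and $n=3$, the next two statements contain Theorem 6.5 and Corollary 6.6 of \cite{D2}. For hypersurfaces, the lower bound $n+1$ is already known; see \cite{D1,T}.

\begin{Thm}\label{index}
Assume that $\Sigma^k\to\B^n$ is not a flat $k$-disk. Then $\ind(\Sigma)\geq n+1$, with equality if and only if
$$\lambda_0=0<\lambda_1,\qquad \mu_0=\cdots=\mu_{n-1}=-k,\qquad \mu_n\geq0.$$
For an orientable hypersurface, the condition $\lambda_1>0$ may be omitted. In particular, for a non-flat orientable surface in $\B^3$, having index $4$ is equivalent to $\lambda_0=0$, $\mu_0=\mu_1=\mu_2=-2$ and $\mu_3\geq0$.
\end{Thm}

A flat $k$-disk is well known to have index $n-k$. So index $n+1$ forces $\mu_0=-k$, which means the following.

\begin{Cor}
If $\ind(\Sigma)=n+1$, then $Q(W)\geq-k\int_\Sigma|W|^2$ for all $W\in\mathscr E$.
\end{Cor}

We use two lemmas, which are proved after the theorem. The first is Tran's formula \cite[Theorem 1.2]{T}, here in any codimension and with $\mathscr A$ in place of the Dirichlet-to-Neumann map of $J$.

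\begin{Lem}\label{count}
Let $d=\#\{j\,;\,\lambda_j\leq0\}$ and $m=\#\{j\,;\,\mu_j<0\}$. Then $\ind(\Sigma)=d+m$.
\end{Lem}

\begin{Lem}\label{nonzero}
If $\Sigma$ is not a flat $k$-disk, then $x^\perp\not\equiv0$, and $v^\perp\not\equiv0$ for all $v\neq0$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{index}]
The Jacobi field $x^\perp$ vanishes on $\partial\Sigma$, so by Lemma \ref{nonzero}, $0$ is a Dirichlet eigenvalue. Hence $d\geq1$, with equality exactly when $\lambda_0=0<\lambda_1$. By Theorem \ref{main} and Lemma \ref{nonzero}, $-k$ is an eigenvalue of $\mathscr A$ of multiplicity at least $n$. Hence $m\geq n$, with equality exactly when $\mu_0=\cdots=\mu_{n-1}=-k$ and $\mu_n\geq0$. Now apply Lemma \ref{count}. For an orientable hypersurface, $J$ is a scalar Schr\"odinger operator on a connected manifold, so $\lambda_0<\lambda_1$ always holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
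Let $\mathcal D$ be spanned by the Dirichlet eigenfunctions with $\lambda_j\leq0$, and let $\mathcal D'$ be its $L^2$-orthogonal complement in $W^{1,2}_0(\mathscr N)$. Let $\mathcal M\subset\mathscr E$ be spanned by the eigenfunctions of $\mathscr A$ with $\mu_j<0$. From now on, orthogonality refers to $Q$. The spaces $\mathcal D$, $\mathcal D'$ and $\mathscr E$ are pairwise orthogonal. Since $\lambda_d>0$, \eqref{garding} shows that $Q$ is an inner product on $\mathcal D'$ equivalent to that of $W^{1,2}$.

Let $W$ be orthogonal to $\mathcal D+\mathcal M$. By the Riesz theorem, there is $G\in\mathcal D'$ such that $H=W-G$ is orthogonal to $\mathcal D'$. Then $H$ is orthogonal to $\mathcal D+\mathcal D'=W^{1,2}_0(\mathscr N)$, so $H\in\mathscr E$. It is also orthogonal to $\mathcal M$, so $Q(H)\geq0$. Therefore $Q(W)=Q(G)+Q(H)\geq0$. Such $W$ form a subspace of codimension at most $d+m$, which proves $\ind(\Sigma)\leq d+m$.

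Conversely, $Q$ is non-positive on $\mathcal D$ and negative definite on $\mathcal M$. So $\mathcal D+\mathcal M$ has dimension $d+m$, and on it $Q\leq0$, with equality only at elements of $\mathcal D$. Let $\mathcal V$ be a negative definite subspace of dimension $\ind(\Sigma)$, and let $\mathcal V'$ be its orthogonal complement. Then $W^{1,2}(\mathscr N)=\mathcal V\oplus\mathcal V'$, and $Q\geq0$ on $\mathcal V'$ by maximality. If $\ind(\Sigma)<d+m$, there is a non-zero $U\in(\mathcal D+\mathcal M)\cap\mathcal V'$. Necessarily $Q(U)=0$, so $U\in\mathcal D$. By the Cauchy--Schwarz inequality on $\mathcal V'$, $U$ is orthogonal to $\mathcal V'$, and hence to every section.

Attach an exterior collar to $\Sigma$, and extend the metric, the bundle, its connection and the zeroth order term of $J$ smoothly. Since $U|_{\partial\Sigma}=0$ and $Q(U,\cdot)=0$, the extension of $U$ by zero is a weak, hence smooth, solution of $JU=0$. We now use Aronszajn's unique continuation theorem \cite{A}: on a connected Riemannian manifold, a solution of a linear second order system with smooth coefficients, whose principal part is the scalar Laplacian, vanishes identically if it vanishes on a non-empty open set. Thus $U=0$, a contradiction.
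\end{proof}

\begin{proof}[Proof of Lemma \ref{nonzero}]
Suppose that $x^\perp\equiv0$. Then $-x$ is a tangent field pointing inward along $\partial\Sigma$. Its flow $\theta_t:\Sigma\to\Sigma$ exists for all $t\geq0$ and satisfies $x\circ\theta_t=e^{-t}x$, so that $|\sigma|\circ\theta_t=e^t|\sigma|$. As $|\sigma|$ is bounded, $\sigma\equiv0$. Hence $\Sigma$ lies in a $k$-plane, which contains the origin because $x^\perp=0$. The map $x$ is then a covering of the unit disk of this plane, so $\Sigma$ is a flat $k$-disk.

Suppose that $v^\perp\equiv0$ for some $v\neq0$. Then $v$ is a tangent field. Its integral curves are mapped to straight lines, so they reach $\partial\Sigma$ in finite time. Its local flow acts by translations, so the tangent plane is constant along each integral curve. Since this plane contains $v$, the vector $x^\perp$ is constant along the curve too, and it vanishes at the endpoint. Thus $x^\perp\equiv0$, and the first case applies.
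\end{proof}

\end{document}
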